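\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Reachability Is Undecidable \\ for Linear Time-Invariant Systems with One Delay}
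\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the reachability problem for linear time-invariant delay equations: given rational coefficients and a rational initial state, does the trajectory ever enter a given polyhedron?
The problem is shown to be undecidable.
There are fixed rational matrices $A$ and $D$ such that no algorithm can tell, from a constant initial function, whether the solution of the neutral equation $\dot x(t)=Ax(t)+D\dot x(t-1)$ ever has all its components positive.
The result is unconditional, and it uses no inputs, switching, uncertainty, or nonlinear terms.
The proof makes two oscillations with independent phases appear shortly after each integer instant, and reads a solution of a Diophantine equation from them by linear inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

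Linear differential equations and linear recurrences are the simplest models of evolution in continuous and in discrete time.
A linear system that feeds a signal back through a pure \emph{delay} has features of both: it evolves continuously, and it also reuses its own past at regular intervals.
A standard model of such a system is the equation
\begin{equation}\label{eq:system}
  \dot x(t) \;=\; A\,x(t) + D\,\dot x(t-1).
\end{equation}
It is called \emph{neutral} because the delay acts on the derivative \cite{BC63,HV93}.
Neutral equations describe, for instance, electrical networks that contain lossless transmission lines \cite{Bra68}.

The basic verification question about a system is \emph{reachability}: whether its trajectory ever meets a given set of unsafe states.
Even without delays this question is poorly understood.
The Continuous Skolem Problem, which asks whether a solution of $\dot x=Ax$ meets a hyperplane, is not known to be decidable \cite{BDJB10,COW16a}.
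Neither is the problem of whether a discrete linear orbit meets a polyhedron \cite{COW15}.
The undecidability results for linear systems that we know of all rely on some added freedom, such as a choice of inputs, of switching times, or of the initial state \cite{FOP19,OPSW19,KKOW25}.
For delay equations, verification over unbounded time has been carried out under stability assumptions \cite{ZFZM15,FCZ19}.
To our knowledge it was not known whether a general algorithm exists in the linear case.

We prove that none exists.
For one fixed pair of rational matrices $A,D$, it is undecidable whether the solution of \eqref{eq:system} with a given constant rational initial function ever enters the positive orthant.
Each instance has exactly one trajectory, so time is the only quantity that is chosen.

The proof is a reduction from Hilbert's tenth problem, and it has to overcome two obstacles.
A Diophantine equation has many unknowns, whereas we have a single time variable.
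It also involves multiplication, whereas both the dynamics and the target are linear.

Our answer to the first obstacle is to treat the integer part $n$ and the fractional part $s$ of time as separate variables.
We build delay systems whose outputs, for large $n$ and small $s$, oscillate with phases proportional to $(ns^2)^{1/3}$ and to $(ns^4)^{1/5}$.
These two quantities can be set almost independently, and each can be rounded to an algebraic integer.
The coordinates of a quotient formed from the two integers serve as the unknowns.

Our answer to the second obstacle is that linear combinations of such oscillations, with different frequencies, approximate polynomials in the conjugates of either integer.
Products that mix the two integers are not available.
We do without them by forcing one of the two to be a unit whose small conjugates are nearly equal.

The construction needs the neutral term, and it needs a target with several faces.
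It does not settle the Continuous Skolem Problem, or the case where the delay acts only on the state.

Section~\ref{sec:systems} defines the problem and describes the functions that delay systems can produce.
Section~\ref{sec:between} analyzes the oscillations and shows how to evaluate polynomials with them.
Section~\ref{sec:undec} contains the reduction and the main result, Theorem~\ref{th:main}.
Earlier work, including the origins of the techniques, is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Linear Delay Systems}\label{sec:systems}

We let $\NN=\{0,1,\dots\}$.
Inequalities between vectors are componentwise, and $\|\cdot\|$ is the maximum norm.
A time $t\ge0$ is always written
\[
  t=n+s,\qquad n\in\NN,\quad 0\le s<1 .
\]

\subsection{Trajectories and Reachability}

\begin{definition}[Delay systems]
A \emph{delay system} $(A,D,x_0)$ consists of two square rational matrices and a rational vector, all of the same dimension.
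Its \emph{trajectory} is the continuous function $x$ on $[-1,\infty)$ that equals $x_0$ on $[-1,0]$, is continuously differentiable on every interval $[j,j+1]$, and satisfies \eqref{eq:system} at all non-integer $t>0$.
The system \emph{reaches} a set if $x(t)$ belongs to the set for some $t\ge0$.
\end{definition}

The trajectory exists and is unique: on $[j,j+1]$, equation \eqref{eq:system} is an ordinary linear equation whose forcing term is known from the previous interval.

There is also a closed form.
With commuting indeterminates $X,Y$, write
\[
  (I-XD-YA)^{-1}=\sum_{j,k\ge0}M_{j,k}X^jY^k .
\]
Then $M_{0,0}=I$, and otherwise $M_{j,k}=DM_{j-1,k}+AM_{j,k-1}$, where terms with a negative index are zero.
So $M_{j,k}$ grows at most exponentially in $j+k$.
For any vector $v$, the function
\begin{equation}\label{eq:series}
  u(t)=\sum_{0\le j\le t}\ \sum_{k\ge0}M_{j,k}\,v\,\frac{(t-j)^{k+1}}{(k+1)!}
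\end{equation}
is continuous and vanishes for $t\le0$.
Termwise differentiation shows that $\dot u(t)=Au(t)+D\dot u(t-1)+v$ at non-integer $t>0$.
Hence the trajectory is $x_0+u$ with $v=Ax_0$.
In particular it can be computed to any precision on bounded intervals, and
\begin{equation}\label{eq:growth}
  \|x(t)\|\le Me^{Mt}\|x_0\|\qquad(t\ge0)
\end{equation}
for an integer $M$ that depends only on $A$ and $D$.

\subsection{Signals and Outputs}

It is easier to construct functions than matrices.
A power series in $X,Y$ is \emph{rational} over a field $\FF$ of complex numbers if it is a quotient of two polynomials over $\FF$ whose denominator has a nonzero constant term.
Its coefficients then grow at most exponentially.

\begin{definition}[Signals and outputs]
An \emph{$\FF$-signal} is a function on $[0,\infty)$ of the form
\[
  f(t)=\sum_{0\le j\le t}\ \sum_{k\ge0}c_{j,k}\frac{(t-j)^k}{k!},
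\]
where the series $F=\sum c_{j,k}X^jY^k$ is rational over $\FF$.
The $c_{j,k}$ are its \emph{coefficients}.
An \emph{output} is a continuous $\QQ$-signal.
\end{definition}

The jump of $f$ at an integer $j\ge1$ is $c_{j,0}$.
So $f$ is continuous exactly when $F(X,0)$ is constant.

\begin{lemma}[Closure properties]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item The $\FF$-signals form a vector space over $\FF$ that is closed under multiplication by $t$.
\item Every polynomial in $n$ and $s$ with rational coefficients is a $\QQ$-signal.
\item If $\FF/\FF_0$ is a finite Galois extension, then an $\FF$-signal with all coefficients in $\FF_0$ is an $\FF_0$-signal.
\item The real and imaginary parts of a $\QQ(i)$-signal are $\QQ$-signals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linearity is clear. Since $t=j+(t-j)$, the function $tf(t)$ has the series $X\partial_XF+Y\partial_Y(YF)$.

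(2) The function $n^k$ has the rational series $(1-X)\sum_jj^kX^j$. Now use (1) and $s=t-n$.

(3) Let $P\in\FF_0[X,Y]$ be the product of the conjugates of the denominator of $F$. Its constant term is nonzero, and $PF$ is a polynomial with coefficients in $\FF_0$.

(4) Apply (3) to $(F+\overline F)/2$ and $(F-\overline F)/2i$.
\end{proof}

\begin{lemma}[Realization]\label{lem:realization}
For any outputs $f_1,\dots,f_l$ there are a delay system and a rational matrix $C$ such that $Cx(t)=(f_1(t),\dots,f_l(t))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By taking direct sums we may assume $l=1$.
By continuity the series of $f_1$ is $c+YF_1$, with $c\in\QQ$ and $F_1$ rational over $\QQ$.
Write $F_1=P_1(1-P_2)^{-1}$ with polynomials $P_1,P_2$ and $P_2(0,0)=0$.

The Kleene--Sch\"utzenberger theorem \cite[Chapter~1]{BR11} says that every rational series in noncommuting variables has a finite-dimensional linear representation.
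Apply it to the expression $P_1(1-P_2)^{-1}$ and then let the variables commute.
This gives rational matrices $A,D$ and rational vectors $v,v'$ with $F_1=v'^{\top}(I-XD-YA)^{-1}v$.

Thus $f_1=c+v'^\top u$, with $u$ as in \eqref{eq:series}.
Appending to $u$ a coordinate that is constantly $1$ turns it into the trajectory of a delay system, and makes $f_1$ a linear function of the state.
\end{proof}

\section{Computing between the Integer Instants}\label{sec:between}

This section shows that outputs can evaluate certain monomials at times that lie shortly after an integer.
The constants implied by $O(\cdot)$ may depend on any fixed parameter, but never on $t$.

\subsection{Definitions}

\subsubsection{Two Time Scales}

Let $\eps>0$ be a rational parameter.
For $n\ge1$, $s>0$ and $p\in\{2,4\}$ put
\[
  h=ns^{14},\qquad \xi_p=(n/s)^{1/(p+1)},\qquad r_p=\eps s\xi_p=\eps\,(ns^p)^{1/(p+1)} .
\]
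We drop the index $p$ while it is fixed.
Eliminating $s$ gives
\begin{equation}\label{eq:scales}
  r_4=\eps\,n^{1/7}h^{2/35},\qquad r_2=\eps\,n^{2/7}h^{1/21},\qquad r_2/r_4^2=\eps^{-1}h^{-1/15}.
\end{equation}

\begin{definition}[Admissible times]
A time $t$ is \emph{admissible} if $1\le h\le n^{1/2}$.
\end{definition}

At admissible times we have
\begin{equation}\label{eq:admissible}
  n^{-1/14}\le s\le n^{-1/28},\qquad \eps n^{1/7}\le r_p\le\eps n^{1/3}.
\end{equation}

\subsubsection{Rounding to a Number Field}

Let $K\subset\RR$ be the field generated by the square roots of a nonempty finite set of primes.
Let $d$ be its degree and $G$ its Galois group, which is abelian.
We write $y_g$ for $g(y)$, so that $y_1=y$.
The trace and norm are $\Tr y=\sum_gy_g$ and $\Nm y=\prod_gy_g$.
An element is \emph{totally positive} if all $y_g$ are positive.

As $m$ ranges over the positive divisors of the product of the primes, the numbers $\sqrt m$ form a basis of $K$.
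Their integer combinations form a $G$-stable ring $\OO$.
Define the sign $\chi_m(g)$ by $g(\sqrt m)=\chi_m(g)\sqrt m$.
By orthogonality of characters, the coordinates of $y=\sum_my^{(m)}\sqrt m$ are
\begin{equation}\label{eq:coordinates}
  y^{(m)}=\frac1{d\sqrt m}\sum_{g\in G}\chi_m(g)\,y_g .
\end{equation}
The map $y\mapsto(y_g)_g$ embeds $\OO$ as a full lattice in $\RR^G$.
Its dual lattice is $\OO^\vee=\{\kappa\in K\mid\Tr(\kappa\OO)\subseteq\ZZ\}$, which contains $\OO$ and has the basis $1/(d\sqrt m)$.

\begin{definition}[Rounding]
For $r\in\RR$, let $\rnd r$ be an element of $\OO$ that minimizes the norm of the vector $\eta=\eta(r)\in\RR^G$ given by
\[
  \eta_1=2\pi\rnd r-r,\qquad \eta_g=2\pi\rnd r_g\quad(g\ne1).
\]
Ties are broken arbitrarily.
\end{definition}

Since $\OO$ is a full lattice, $\eta(r)$ is bounded independently of $r$.
For $\kappa\in\OO^\vee$ put $\langle\kappa,\eta\rangle=\sum_g\kappa_g\eta_g$.
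This equals $2\pi\Tr(\kappa\rnd r)-\kappa r$, and therefore
\begin{equation}\label{eq:phase}
  e^{i\kappa r}=e^{-i\langle\kappa,\eta\rangle}.
\end{equation}
For large $r$ we have $\rnd r\ne0$, so $|\Nm\rnd r|\ge1$.
As $\eta$ is bounded, it follows that
\begin{equation}\label{eq:liouville}
  1/|\eta_g|=O(r)\qquad(g\neq1).
\end{equation}

\subsubsection{Pulses}

Fix $p\in\{2,4\}$ and an integer $N>p$, and let $Q(\omega)=\prod_{j=2}^{N+1}(\omega-j)$.
For a real $\beta>0$ put $b=\beta^{p+1}/(2p)$.
Let $B(\omega)$ be the polynomial part of the Laurent expansion of $Q(\omega)\tan(b\omega^{-p})$ at infinity.
Then $\deg B<N$, and the coefficients of $B$ are rational polynomials in $b$ without constant term.
Define
\[
  H(\omega)=\frac{Q(\omega)+iB(\omega)}{Q(\omega)-iB(\omega)} .
\]
Near infinity $H=e^{i\vartheta}$, where $\vartheta=2\arctan(B/Q)$ is holomorphic and is real on the real axis.
Since $B/Q=\tan(b\omega^{-p})+O(|\omega|^{-N-1})$,
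\begin{equation}\label{eq:theta}
  \vartheta(\omega)=2b\,\omega^{-p}+O(|\omega|^{-N-1}).
\end{equation}

\begin{definition}[Pulses]\label{def:pulse}
For an integer $L$ with $0\le L\le N-p-1$, the \emph{pulse} $f_{\beta,L}$ is
\[
  f_{\beta,L}(t)=\sum_{0\le j\le t}\frac{\sin(t-j)}{2\pi}\oint\omega^LH(\omega)^je^{i\omega(t-j)}\,d\omega ,
\]
where the integral is taken counterclockwise over a circle that encloses all poles of $H$.
\end{definition}

Expanding the sine gives $f_{\beta,L}=(f^{+1}-f^{-1})/2i$, where for $\sigma=\pm1$
\begin{equation}\label{eq:fsigma}
  f^\sigma(t)=\frac1{2\pi}\oint\omega^L\sum_{j=0}^nH(\omega)^je^{i\varpi(t-j)}\,d\omega,\qquad \varpi=\omega+\sigma .
\end{equation}

\subsection{Illustrative Examples}

The next two examples are informal.
They explain the definitions and are not used in the proofs.

\begin{example}[Where the oscillation comes from]
A pulse is the response of a loop made of a unit delay and a filter $H$ that changes only the phase of each frequency.
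By \eqref{eq:theta}, the term $j=n$ of Definition~\ref{def:pulse} has phase close to $s\omega+2bn\omega^{-p}$.
On the real axis this is stationary only at $\omega=\beta\xi$, where it equals $(1+1/p)\beta s\xi$.
So we expect an oscillation whose phase is proportional to $r$.

For the other terms, the stationary frequency is $O(n^{1/(p+1)})$.
This is much smaller than $\xi$ when $s$ is small, so the weight $\omega^L$ should suppress them.
The individual terms may nevertheless be exponentially large, and the proof sums them before estimating anything.
The sine factor only serves to make the pulse continuous.
\end{example}

\begin{example}[What the oscillation reveals]
Let $K=\QQ(\sqrt2)$, let $w$ be a high power of the unit $3+2\sqrt2$, and let $r=2\pi w$.
Then $\rnd r=w$ and $\eta=(0,2\pi/w)$.
By \eqref{eq:phase}, $-\sin r$ is close to $2\pi/w$, and $2-2\cos r$ is close to its square.
Thus linear combinations of oscillations in $r$ approximate polynomials in the small conjugate of $\rnd r$.
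The product $-r\sin r$ is close to $(2\pi)^2\Nm w$, which shows how one can test for a unit.
\end{example}

\subsection{The Shape of a Pulse}

\begin{lemma}[Pulses are signals]\label{lem:pulse-signal}
The pulse $f_{\beta,L}$ is a continuous $\QQ(i,\beta)$-signal.
Each of its coefficients is the value at $\beta$ of a polynomial over $\QQ(i)$ that does not depend on $\beta$.
\end{lemma}

\begin{proof}
The $j$-th term vanishes at $t=j$, which gives continuity.
For the other claims it suffices to treat $f^\sigma$.

Put $Y=1/(i\varpi)$ and expand at infinity, $\omega^LH(\omega)^j=\sum_{l\ge-L}a_{j,l}Y^l$.
Since $Q-iB$ is monic, the $a_{j,l}$ are polynomials in $\beta$ over $\QQ(i)$.
The integral $\frac1{2\pi}\oint Y^l\,d\omega$ over a large circle is $1$ for $l=1$ and $0$ otherwise.
So expanding the exponential in \eqref{eq:fsigma} gives $c_{j,k}=a_{j,k+1}$.

The series $\sum a_{j,l}X^jY^{l+L}=(Y\omega)^L/(1-XH(\omega))$ is rational over $\QQ(i,\beta)$.
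We obtain $\sum c_{j,k}X^jY^k$ from it by removing the terms of degree at most $L$ in $Y$ and dividing by $Y^{L+1}$.
This preserves rationality, because the coefficient of each power of $Y$ is a rational series in $X$.
\end{proof}

Let $\varphi(\nu)=\nu+\nu^{-p}/p$.
For $Z>0$ define
\[
  \Phi_L(Z)=\frac1{2\pi}\oint_\Gamma\nu^Le^{iZ\varphi(\nu)}\,d\nu ,
\]
where $\Gamma$ is the positively oriented boundary of a half-disc $\{|\nu|\le R,\ \im\nu\ge0\}$.
The integrand is bounded on $\Gamma\setminus\{0\}$.
By Cauchy's theorem the value does not depend on $R$.

\begin{lemma}[Self-similarity]\label{lem:selfsimilar}
For fixed $p$ and $N$ there is $\beta_0>0$ such that, for $0<\beta<\beta_0$ and $0\le L\le N-p-1$,
\[
  f_{\beta,L}(t)=\sin s\cdot(\beta\xi)^{L+1}\,\Phi_L(\beta s\xi)+O\big(n^{(L+1)/(p+1)}\big)
\]
uniformly for $n\ge1$ and $0<s\le1/2$.
\end{lemma}

\begin{proof}
Fix $\sigma=\pm1$, and put $T=e^{-i\varpi}H$ and $E=Q\sin(\varpi/2)-B\cos(\varpi/2)$.
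Direct calculation gives
\begin{equation}\label{eq:characteristic}
  1-T=\frac{2i\,e^{-i\varpi/2}E}{Q-iB}.
\end{equation}

\paragraph{(The zeros of $E$).}
The zeros of $Q\sin(\varpi/2)$ are $2,\dots,N+1$ and the points of $2\pi\ZZ-\sigma$.
They are real, simple, and uniformly separated.
Surround them by open discs of one small radius, with disjoint closures.
Outside these discs, $\cot(\varpi/2)$ is bounded, and $B/Q\to0$ uniformly as $\beta\to0$.
So there is $\beta_0>0$, valid for both signs $\sigma$, such that $|B\cos(\varpi/2)|<|Q\sin(\varpi/2)|$ outside the discs whenever $\beta<\beta_0$.

Hence $E$ has no zero outside the discs, and by Rouch\'e's theorem it has exactly one simple zero in each.
That zero is real, because $E(\overline\omega)=\overline{E(\omega)}$.
Along the zeros, $\tan(\varpi/2)=B/Q\to0$ as $|\omega|\to\infty$, and therefore $|E'|\sim|Q|/2$.

\paragraph{(The contour).}
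By \eqref{eq:theta}, $\vartheta'(\omega)=O(|\omega|^{-p-1})$.
On a circle $|\omega|=\rho$, the arc from $\omega$ to the nearest real point has length at most $\frac\pi2|\im\omega|$.
So there is a constant $c>0$ such that, for all large $\rho$,
\[
  \big|\log|H(\omega)|\big|=|\im\vartheta(\omega)|\le c\,|\im\omega|\,\rho^{-p-1}\qquad(|\omega|=\rho).
\]
Choose $\rho$ to be an odd multiple of $\pi$, larger than a suitable constant, with $2c(n+1)\le\rho^{p+1}=O(n)$.
On this circle,
\begin{equation}\label{eq:Hbound}
  |H(\omega)|^{j}\le e^{|\im\omega|/2}\qquad(0\le j\le n+1).
\end{equation}
Moreover $\varpi$ stays at distance at least $\pi-1$ from $2\pi\ZZ$, and $H$ is close to $1$.
Hence $1/(1-T)$ is bounded on the lower half of the circle, and $1/(1-1/T)$ is bounded on the upper half.
Both bounds are independent of $\rho$.

\paragraph{(Summing the series).}
We use this circle in \eqref{eq:fsigma}.
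The sum in the integrand is geometric, and equals $e^{i\varpi t}/(1-T)+\Psi$, where
\begin{equation}\label{eq:Psi}
  \Psi=-\frac{H^{n+1}e^{i\varpi(s-1)}}{1-T}
      =H^ne^{i\varpi s}+\frac{H^{n-1}e^{i\varpi(s+1)}}{1-1/T}.
\end{equation}
By \eqref{eq:characteristic}, the poles of $\omega^Le^{i\varpi t}/(1-T)$ are among the zeros of $E$.
There are $O(\rho)$ of these inside the circle.
They are real, so each residue is $O(1+|\omega|^L)$, uniformly in $t$.
This part of the integral is therefore $O(\rho^{L+1})$.

On the lower half of the circle, $\Psi=O(1)$.
This follows from the first expression in \eqref{eq:Psi}, the bound \eqref{eq:Hbound}, and $s\le1/2$.
On the upper half, the second expression gives $\Psi=H^ne^{i\varpi s}+O(1)$ in the same way.
Thus $f^\sigma(t)=e^{i\sigma s}\mathcal I+O(\rho^{L+1})$, where
\[
  \mathcal I=\frac1{2\pi}\int\omega^LH(\omega)^ne^{i\omega s}\,d\omega
\]
is taken over the upper semicircle from $\rho$ to $-\rho$.
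It follows that $f_{\beta,L}(t)=\sin s\cdot\mathcal I+O(\rho^{L+1})$.

\paragraph{(Rescaling).}
As $\xi\ge n^{1/(p+1)}$, there is a constant $R\ge1$ with $R\beta\xi\ge\rho$.
Replace the semicircle by the segment $[\rho,R\beta\xi]$, the upper semicircle of radius $R\beta\xi$, and the segment $[-R\beta\xi,-\rho]$.
With $\omega=\beta\xi\nu$ and $n=s\xi^{p+1}$ we have
\[
  s\omega+2bn\omega^{-p}=\beta s\xi\,\varphi(\nu).
\]
The imaginary part of this is nonnegative on the new path, since $|\sin p\alpha|\le p\sin\alpha$ for $0\le\alpha\le\pi$.
By \eqref{eq:theta}, on this path
\[
  H^ne^{i\omega s}=e^{i\beta s\xi\varphi(\nu)}\big(1+O(n|\omega|^{-N-1})\big).
\]
Since $L-N-1\le-p-2$, the error term contributes $O(n\rho^{-p-1})=O(1)$ to $\mathcal I$.
In the main term, closing the path by the segment $[-\rho,\rho]$ costs $O(\rho^{L+1})$.
So $\mathcal I=(\beta\xi)^{L+1}\Phi_L(\beta s\xi)+O(\rho^{L+1})$, which proves the lemma.
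\end{proof}

\begin{lemma}[Oscillation]\label{lem:saddle}
There are complex numbers $\gamma_0=1,\gamma_1,\gamma_2,\dots$, depending only on $p$ and $L$, such that for every $J$, as $Z\to\infty$,
\[
  \Phi_L(Z)=\frac{1+i}{\sqrt{4\pi(p+1)Z}}\;e^{iZ(p+1)/p}\Big(\sum_{j<J}\gamma_jZ^{-j}+O(Z^{-J})\Big).
\]
\end{lemma}

\begin{proof}
We have $\varphi(1)=(p+1)/p$, $\varphi'(1)=0$ and $\varphi''(1)=p+1$.
For a small $\delta>0$ let $\nu_\pm=1\pm\delta e^{i\pi/4}$.
Replace $\Gamma$ by the path made of
\begin{enumerate}
\item the segment from $0$ to $\nu_-$;
\item the segment from $\nu_-$ to $\nu_+$;
\item the arc of $|\nu|=|\nu_+|$ from $\nu_+$ to the argument $\pi-\pi/(2p)$;
\item the segment from there back to $0$.
\end{enumerate}
Since $p$ is even, $\im\nu^{-p}\ge0$ in the sectors $-\pi/(2p)\le\arg\nu\le0$ and $\pi-\pi/(2p)\le\arg\nu\le\pi$.
The integrand is thus bounded near $0$ in the regions swept by the deformation, and the integral does not change.

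We claim that $\im\varphi>0$ on the new path, except at $\nu=1$.
On piece~2 this follows from Taylor's formula.
On piece~1, $\im\varphi$ is a decreasing function of $|\nu|$, and it is positive at $\nu_-$.
On piece~3 it follows from $|\nu|>1$ and $|\sin p\alpha|\le p\sin\alpha$.
On piece~4 both terms of $\varphi$ have positive imaginary part.
Also, $\im\varphi\to\infty$ at both ends of the path.

So pieces 1, 3 and 4 contribute an exponentially small amount.
On piece~2, Laplace's method at a simple saddle point \cite[Chapter~4, \S7]{Olv74} gives a complete asymptotic expansion in the powers $Z^{-j-1/2}$, $j\in\NN$.
Its leading term is $\frac1{2\pi}e^{iZ\varphi(1)}e^{i\pi/4}\sqrt{2\pi/((p+1)Z)}$, as claimed.
\end{proof}

\subsection{Outputs Evaluate Monomials}

For $\bk\in\ZZ^G$ write $\eta^\bk=\prod_g\eta_g^{k_g}$ and $\kappa^\bk=\prod_g\kappa_g^{k_g}$.
For $\bk\in\NN^G$ write $|\bk|=\sum_gk_g$ and $\bk!=\prod_gk_g!$.
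A \emph{monomial} is an expression $\mu=n^\alpha s^{\alpha'}\eta^\bk$ with $\alpha,\alpha'\in\ZZ$ and $\bk\in\NN^G$.

\begin{theorem}[Evaluation of monomials]\label{th:monomials}
Let $p\in\{2,4\}$, and let $\MM$ be a finite set of monomials that do not involve $\eta_1$.
For every sufficiently small rational $\eps>0$ there are an output $[\mu]$ for each $\mu\in\MM$, finitely many further outputs called \emph{guards}, and a positive function $\Theta(t)$, such that the following holds.
At all sufficiently large admissible times $t$, with $\eta=\eta(r_p)$:
\begin{enumerate}
\item if all guards are nonnegative, then $[\mu](t)=\Theta(t)\,\mu\cdot\big(1+O(n^{-1/7})\big)$ for all $\mu\in\MM$;
\item if $\|\eta\|\le n^{-1/(7d)}$, then all guards are positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\MM'$ consist of $\MM$, the monomial $n^{-1}$, and the monomials $\eta_g^{8d}$ for all $g\in G$, including $g=1$.
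Let $k^*$ be the largest value of $|\bk|$ in $\MM'$, and put $J=8d(k^*+1)$.

\paragraph{(Frequencies and weights).}
Let $\mathcal L=\{\bl\in\ZZ^G\mid\|\bl\|\le J\}$.
The totally positive elements $y\in\OO$ are the points of a full lattice in an open orthant.
They contain arbitrarily large grids, so no nonzero polynomial vanishes on all of them.
Hence the functions $y\mapsto(y^2)^\bl$, for $\bl\in\mathcal L$, are linearly independent on these elements.
They are then already independent on some finite $G$-stable subset.
Let $\KK_0$ be the set of squares of the elements of that subset.

For each $\bk\in\mathcal L$, the linear system
\begin{equation}\label{eq:moments}
  \sum_{\kappa\in\KK_0}c_\kappa\,\kappa^\bl=
  \begin{cases}1&\text{if }\bl=\bk\\0&\text{otherwise}\end{cases}
  \qquad(\bl\in\mathcal L)
\end{equation}
has independent rows with entries in $K$, so it has a solution in $K$.
As $G$ is abelian, $g(\kappa^\bl)=g(\kappa)^\bl$.
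It follows that $\frac1d\sum_gg^{-1}(c_{g(\kappa)})$ is again a solution.
We may therefore assume $c_{g(\kappa)}=g(c_\kappa)$.
For $\kappa\in\KK_0$ we also have $\sqrt\kappa\in\OO$ and $g(\sqrt\kappa)=\sqrt{g(\kappa)}$, by total positivity.

Let $\KK$ consist of $\KK_0$, the number $1$, and the numbers $1\pm1/(d\sqrt m)$.
This is a finite $G$-stable set of totally positive elements that generates the group $\OO^\vee$.

\paragraph{(Normalized pulses).}
Choose integers $L_0$ and $a_0$ so large that every $\mu=n^\alpha s^{\alpha'}\eta^\bk$ in $\MM'$ satisfies
\[
  L_\mu:=L_0-(p+1)\alpha'\ge20J+70,\qquad a_\mu:=a_0+\alpha+\alpha'\ge0 .
\]
Note that $L_0$ is one of the $L_\mu$.
Take $N=\max_\mu L_\mu+p+1$.
For $\kappa\in\KK$ put $\beta(\kappa)=\eps p\kappa/(p+1)$.
We require $\eps$ to be so small that all $\beta(\kappa)$ are below the bound $\beta_0$ of Lemma~\ref{lem:selfsimilar}.
Define
\[
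  F_{\kappa,L}=\frac{f_{\beta(\kappa),L}}{(1+i)\,\beta(\kappa)^L},\qquad
  \Theta_0=\frac{\eps p}{p+1}\cdot\frac{\xi\sin s}{\sqrt{4\pi pr}} .
\]
Since $(p+1)\beta(\kappa)s\xi=p\kappa r$, Lemmas~\ref{lem:selfsimilar} and~\ref{lem:saddle} give, for each $L=L_\mu$ and at large admissible times,
\begin{equation}\label{eq:normalized}
  F_{\kappa,L}(t)=\Theta_0\,\xi^L\sqrt\kappa\,
  \Big(e^{i\kappa r}\sum_{j<J}\gamma'_j\,(\kappa r)^{-j}+O(n^{-J/7})\Big).
\end{equation}
Here $\gamma'_0=1$, and the $\gamma'_j$ do not depend on $\kappa$.
To check the error term, use \eqref{eq:admissible}.
Lemma~\ref{lem:saddle} contributes $O(r^{-J})=O(n^{-J/7})$.
Lemma~\ref{lem:selfsimilar} contributes
\[
  O\big(s^{(L+1)/(p+1)}\,r^{1/2}/s\big)=O(n^{-L/140+1/2})=O(n^{-J/7}).
\]

\paragraph{(The outputs).}
By Lemma~\ref{lem:pulse-signal}, each coefficient of $F_{\kappa,L}$ is a fixed Laurent polynomial over $\QQ(i)$ evaluated at $\kappa$.
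The group $G$ is also the Galois group of $K(i)/\QQ(i)$.
It fixes the coefficients of the continuous signals
\[
  \sum_{\kappa\in\KK_0}\frac{c_\kappa}{\sqrt\kappa}F_{\kappa,L},\qquad
  \sum_{\kappa\in\KK}F_{\kappa,L},\qquad F_{1,L}.
\]
So these are $\QQ(i)$-signals, by Lemma~\ref{lem:closure}.

For $\mu=n^\alpha s^{\alpha'}\eta^\bk$ in $\MM'$, take the weights \eqref{eq:moments} for $\bk$ and define
\[
  [\mu](t)=t^{a_\mu}\re\Big(i^{|\bk|}\,\bk!\sum_{\kappa\in\KK_0}\frac{c_\kappa}{\sqrt\kappa}\,F_{\kappa,L_\mu}(t)\Big).
\]
This is an output, again by Lemma~\ref{lem:closure}.
By \eqref{eq:phase} and Taylor's formula,
\[
  e^{i\kappa r}=\sum_{\bl\in\NN^G,\ |\bl|<J}\frac{(-i)^{|\bl|}}{\bl!}\,\kappa^\bl\eta^\bl+O(\|\eta\|^J).
\]
Insert this in \eqref{eq:normalized} and sum over $\kappa$.
By \eqref{eq:moments}, the term with indices $\bl$ and $j$ survives only if $\bl$ is obtained from $\bk$ by adding $j$ to the entry $k_1$.
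The surviving term with $j=0$ is $(-i)^{|\bk|}\eta^\bk/\bk!$.
Those with $j\ge1$ are $O(|\eta^\bk|/r)$, because $\eta$ is bounded.

Put $\Theta=\Theta_0\,\xi^{L_0}n^{a_0}$.
Using $\xi^{p+1}=n/s$ and $t=n(1+O(1/n))$, we obtain
\begin{equation}\label{eq:raw}
  [\mu](t)=\Theta\,n^\alpha s^{\alpha'}\Big(\eta^\bk\big(1+O(n^{-1/7})\big)+O\big(\|\eta\|^J+n^{-J/7}\big)\Big)
\end{equation}
at all large admissible times.

\paragraph{(The guards).}
The first guard is $[n^{-1}]-\sum_g[\eta_g^{8d}]$.
By \eqref{eq:raw}, its quotient by $\Theta$ is
\begin{equation}\label{eq:guard}
  \frac{1+o(1)}n-(1+o(1))\sum_g\eta_g^{8d}+O(\|\eta\|^J).
\end{equation}
Since $J>8d$, there is $\delta>0$ such that the last term is at most $\frac12\|\eta\|^{8d}$ in absolute value whenever $\|\eta\|\le\delta$.

Consider the function $\Sigma(\eta)=\sum_{\kappa\in\KK}\sqrt\kappa\cos\langle\kappa,\eta\rangle$ on the compact torus $\RR^G/2\pi\OO$.
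It attains its maximum only at $0$, because $\KK$ generates $\OO^\vee$.
By the definition of rounding, $\|\eta\|$ is the distance from $\eta$ to $0$ in this torus.
So there is a rational $\theta$ with $0<\theta<\Sigma(0)$ that is strictly larger than the supremum of $\Sigma$ over the points at distance at least $\delta$ from $0$.
The other four guards are
\[
  \re\sum_{\kappa\in\KK}F_{\kappa,L_0}\ \pm\ \theta\re F_{1,L_0}\ \pm\ \theta\im F_{1,L_0}.
\]
By \eqref{eq:normalized} and \eqref{eq:phase}, the smallest of them equals
\begin{equation}\label{eq:guard2}
  \Theta_0\,\xi^{L_0}\big(\Sigma(\eta)-\theta(|\cos r|+|\sin r|)+o(1)\big).
\end{equation}

Suppose that all guards are nonnegative.
Then \eqref{eq:guard2} gives $\Sigma(\eta)\ge\theta-o(1)$, so $\|\eta\|\le\delta$.
Next \eqref{eq:guard} gives $\|\eta\|^{8d}=O(1/n)$.
The additive error in \eqref{eq:raw} is therefore $O(n^{-k^*-1})$.
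For $\mu\in\MM$ we have $1/|\eta^\bk|=O(n^{k^*})$, by \eqref{eq:liouville} and \eqref{eq:admissible}.
So the additive error is absorbed by the relative one, which proves~(1).

Suppose instead that $\|\eta\|\le n^{-1/(7d)}$.
Then $\|\eta\|^{8d}\le n^{-8/7}$, so \eqref{eq:guard} is positive for large $n$.
Also $e^{ir}\to1$ by \eqref{eq:phase}, so the bracket in \eqref{eq:guard2} tends to $\Sigma(0)-\theta>0$.
This proves~(2).
\end{proof}

\section{Undecidability of Reachability}\label{sec:undec}

We now apply Theorem~\ref{th:monomials} at both scales.
Write
\[
  w=\rnd{r_4},\quad\eta=\eta(r_4),\qquad z=\rnd{r_2},\quad\zeta=\eta(r_2).
\]
One group of inequalities will say that $w$ is a unit whose conjugates other than $w$ are nearly equal.
Then $y=z/w^2$ lies in $\OO$, and its conjugates $y_g$ with $g\ne1$ are nearly proportional to the $\zeta_g$.
The remaining conjugate, $y$ itself, is small when $h$ is large, by \eqref{eq:scales}.
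So the integer coordinates of $y$ can be read, up to a common factor, from $\zeta$ alone.
A second group of inequalities fixes that factor and tests the coordinates.

\subsection{Arithmetic Preliminaries}

Fix a recursively enumerable set $S\subseteq\NN$.
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, there is an integer polynomial $P$ such that $q\in S$ iff $P(q,\cdot)$ has a zero in natural numbers.
Replace every variable, including $q$, by a sum of four squares.
This gives polynomials $U,V\in\ZZ[a_1^2,\dots,a_k^2]$ with
\[
  S=\{V(a)\mid a\in\ZZ^k,\ U(a)=0\}.
\]
Let $\Delta\ge2$ be an even upper bound on their degrees in $a$.
Choose distinct primes $m_1,\dots,m_{k+2}$, and let $K$ be generated by their square roots.

\begin{lemma}[Balanced units]\label{lem:units}
There is a sequence of totally positive units $w\in\OO$ along which $w\to\infty$ and $w_g\,w^{1/(d-1)}\to1$ for every $g\ne1$.
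\end{lemma}

\begin{proof}
By Dirichlet's unit theorem for orders \cite[Chapter~I, \S12]{Neu99}, the vectors $(\log w_g)_g$ of the totally positive units of $\OO$ form a full lattice in the hyperplane of vectors with sum zero.
The quotient of the hyperplane by this lattice is a compact group.
So arbitrarily large integer multiples of $(d-1,-1,\dots,-1)$ come arbitrarily close to the lattice.
\end{proof}

\begin{lemma}[Small elements]\label{lem:small}
For every $a\in\ZZ^k$ there is a sequence of positive elements $y\in\OO$ along which $y\to0$, $\max_g|y_g|=O(1/y)$, and
\[
  (y^{(1)},y^{(m_1)},\dots,y^{(m_k)})=\pm(1,a_1,\dots,a_k).
\]
\end{lemma}

\begin{proof}
For irrational $\theta$ and real $\alpha$ there are integers $u,u'$, with $u$ arbitrarily large, such that $|u\theta-u'-\alpha|<3/u$ \cite[Theorem~440]{HW08}.
With $\theta=\sqrt{m_{k+1}/m_{k+2}}$, this yields elements
\[
  1+\sum_{j\le k}a_j\sqrt{m_j}+u\sqrt{m_{k+1}}-u'\sqrt{m_{k+2}}
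\]
of absolute value $O(1/u)$, all of whose conjugates are $O(u)$.
They are nonzero, since one coordinate is $1$.
Let $y$ be their absolute values.
\end{proof}

\subsection{The Target}

Following \eqref{eq:coordinates}, define the linear forms
\[
  \ell_m=\frac1{d\sqrt m}\sum_{g\ne1}\chi_m(g)\,\zeta_g .
\]
The form $\ell_1$ and all squares $\ell_m^2$ have rational coefficients.
So do the forms
\[
  \widehat U=\ell_1^\Delta\,U(\ell_{m_1}/\ell_1,\dots,\ell_{m_k}/\ell_1),\qquad
  \widehat V=\ell_1^\Delta\,V(\ell_{m_1}/\ell_1,\dots,\ell_{m_k}/\ell_1).
\]

We write $[\cdot]_p$ and $\Theta_p$ for the objects that Theorem~\ref{th:monomials} provides at scale $p$.
We extend $[\cdot]_p$ linearly to rational combinations of monomials, recalling that $h=ns^{14}$ is a monomial.
Fix $g_0\in G$ with $g_0\ne1$.

\begin{definition}[Target conditions]
The \emph{target conditions} for $q\in\NN$ require all guards, for $p=2$ and for $p=4$, to be nonnegative, and in addition:
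\begin{align}
  &ns(1-s)\ge1,\quad s(1-s)(h-h_0)\ge0,\quad s(1-s)(n-h^{c_0})\ge0 \tag{T0}\\
  &c_1[1]_4\le\Big[ns^4\prod_{g\ne1}\eta_g^5\Big]_4\le c_2[1]_4 \tag{T1}\\
  &\pm[h(\eta_g-\eta_{g_0})]_4\le[\eta_{g_0}]_4\qquad(g\ne1) \tag{T2}\\
  &\Big[\sum_{g\ne1}\zeta_g^2\Big]_2\le[h\ell_1^2]_2 \tag{T3}\\
  &c_3[1]_2\le\big[n^4s^{16}\ell_1^{10(d-1)}\big]_2\le c_4[1]_2 \tag{T4}\\
  &\big[\ell_{m_j}^{30\Delta}\big]_2\le\big[h\ell_1^{30\Delta}\big]_2\qquad(1\le j\le k) \tag{T5}\\
  &\pm2\,[\widehat U]_2\le[\ell_1^\Delta]_2 \tag{T6}\\
  &\pm2\,\big([\widehat V]_2-q\,[\ell_1^\Delta]_2\big)\le[\ell_1^\Delta]_2 \tag{T7}
\end{align}
\end{definition}

The parameters are fixed in the following order, and none depends on $q$.
\begin{enumerate}
\item For each $p$, let $\MM$ be the set of monomials that occur inside $[\cdot]_p$. These sets depend only on $U$, $V$, $\Delta$ and $K$. Choose one $\eps$ that is small enough for both applications of Theorem~\ref{th:monomials}.
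\item Put $\Lambda=\eps^{-5}(2\pi)^{5d}$ and $\Lambda'=\eps^{-20}(2\pi)^{10(d+1)}$. Choose rationals with
\[
  \Lambda/2<c_1<\Lambda<c_2<2\Lambda,\qquad \Lambda'/2<c_3<\Lambda'<c_4<2\Lambda'.
\]
\item Put $c_0=7(\Delta^*+2)$, where $\Delta^*$ is the largest degree in $\zeta$ in (T3)--(T7).
\item The integer $h_0\ge1$ is supplied by Proposition~\ref{prop:sound} below.
\end{enumerate}

Every target condition compares two outputs.
For (T0) this follows from Lemma~\ref{lem:closure}, since the factor $s(1-s)$ removes the jumps at the integers.

For $w>0$ put $W=w^{1/(d-1)}$ and $\lambda=W^2/(2\pi)$.
At large admissible times $r_4=2\pi w(1+o(1))$.
Since $r_4^5=\eps^5ns^4$, we have
\begin{equation}\label{eq:meaning}
\begin{aligned}
  ns^4\prod_{g\ne1}\eta_g^5&=\Lambda\,(\Nm w)^5\,(1+o(1)),\\
  n^4s^{16}\ell_1^{10(d-1)}&=\Lambda'\,(\lambda\ell_1)^{10(d-1)}\,(1+o(1)).
\end{aligned}
\end{equation}

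\subsubsection{Soundness}

\begin{proposition}[Soundness]\label{prop:sound}
If $h_0$ is large enough, then every $q\in\NN$ whose target conditions hold at some time belongs to $S$.
\end{proposition}

\begin{proof}
Suppose that the conditions hold at $t$.
By (T0) we have $0<s<1$, $h\ge h_0$ and $n\ge h^{c_0}$.
So $t$ is admissible and large, and part~(1) of Theorem~\ref{th:monomials} applies at both scales.
Its relative error is
\begin{equation}\label{eq:relerr}
  O(n^{-1/7})=O(h^{-\Delta^*-2}).
\end{equation}
Below, $o(1)$ refers to $h\to\infty$, and all estimates are uniform in $q$, $t$ and $h_0$.

\paragraph{($w$ is a balanced unit).}
By (T1) and \eqref{eq:meaning}, the integer $(\Nm w)^5$ lies between $\frac12-o(1)$ and $2+o(1)$.
So $\Nm w=1$, and $w^{-1}=\prod_{g\ne1}w_g$ belongs to $\OO$.

Condition (T2) for $g=g_0$ gives $\eta_{g_0}>0$.
For the other $g\ne1$ it gives
\[
  h\,|\eta_g-\eta_{g_0}|\le2\eta_{g_0}+o(1)\,(|\eta_g|+\eta_{g_0}).
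\]
Hence $\eta_g=\eta_{g_0}(1+O(1/h))$.
Since $\prod_{g\ne1}w_g=W^{-(d-1)}$, we get $w_g=W^{-1}(1+O(1/h))$ for all $g\ne1$.

Put $y=z/w^2\in\OO$.
By the last estimate and by \eqref{eq:scales},
\begin{equation}\label{eq:y}
  y_g=\lambda\zeta_g\,(1+O(1/h))\quad(g\ne1),\qquad y_1=O(r_2/r_4^2)=O(h^{-1/15}).
\end{equation}

\paragraph{(The forms are evaluated accurately).}
Conditions (T3) and \eqref{eq:relerr} give
\[
  \sum_{g\ne1}\zeta_g^2\le h\ell_1^2+o(1)\sum_{g\ne1}\zeta_g^2 .
\]
The $\zeta_g$ with $g\ne1$ are nonzero.
So $\ell_1\ne0$, and $\zeta_g=O(h^{1/2}|\ell_1|)$ for $g\ne1$.

Each expression inside $[\cdot]_2$ is a product $\mu_0P$, where $\mu_0$ is a monomial in $n,s$ and $P$ is a form in $\zeta$ of degree $j\le\Delta^*$.
Adding up the errors of its monomials gives
\begin{equation}\label{eq:forms}
  [\mu_0P]_2=\Theta_2\,\mu_0\big(P+O(h^{-2}|\ell_1|^j)\big).
\end{equation}

\paragraph{(Reading the coordinates).}
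By (T4), \eqref{eq:meaning} and \eqref{eq:forms}, the number $(\lambda\ell_1)^{10(d-1)}$ lies between $\frac12-o(1)$ and $2+o(1)$.
So $\frac34\le|\lambda\ell_1|\le\frac54$.
Then $\lambda\zeta_g=O(h^{1/2})$, and \eqref{eq:y} gives $y_g=\lambda\zeta_g+O(h^{-1/2})$ for $g\ne1$.
With \eqref{eq:coordinates} we obtain
\[
  y^{(m)}=\lambda\ell_m+O(h^{-1/15})\qquad\text{for all }m.
\]
In particular the integer $y^{(1)}$ is $\pm1$.
Put
\[
  a_j=y^{(m_j)}/y^{(1)}\in\ZZ,\qquad \tilde a_j=\ell_{m_j}/\ell_1\qquad(1\le j\le k).
\]
By (T5) and \eqref{eq:forms}, $\tilde a_j=O(h^{1/(30\Delta)})$.
It follows that
\[
  a_j-\tilde a_j=O\big((1+|\tilde a_j|)\,h^{-1/15}\big)=O\big(h^{1/(30\Delta)-1/15}\big).
\]
As $U$ and $V$ have degree at most $\Delta$, both $U(a)-U(\tilde a)$ and $V(a)-V(\tilde a)$ are $O(h^{-1/30})$.

\paragraph{(The equation holds).}
By \eqref{eq:forms}, $[\ell_1^\Delta]_2$ is positive and
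\[
  [\widehat U]_2\big/[\ell_1^\Delta]_2=U(a)+o(1),\qquad
  [\widehat V]_2\big/[\ell_1^\Delta]_2=V(a)+o(1).
\]
So (T6) and (T7) give $|U(a)|\le\frac12+o(1)$ and $|V(a)-q|\le\frac12+o(1)$.
The left-hand sides are integers.
If $h_0$ is large enough they vanish, and then $q\in S$.
\end{proof}

\subsubsection{Completeness}

Fix $h_0$ as in Proposition~\ref{prop:sound}.

\begin{proposition}[Completeness]\label{prop:complete}
If $q\in S$, then there are arbitrarily large times at which all target conditions for $q$ hold strictly.
\end{proposition}

\begin{proof}
Let $a\in\ZZ^k$ satisfy $U(a)=0$ and $V(a)=q$.

\paragraph{(Choice of $y$).}
For $y$ in the sequence of Lemma~\ref{lem:small}, put
\[
  \bar h=\Big(\frac{2\pi}{\eps y}\Big)^{15},\qquad
  \bar\ell_m=y^{(m)}-\frac y{d\sqrt m},\qquad
  \bar a_j=\bar\ell_{m_j}/\bar\ell_1 .
\]
Along that sequence $|\bar\ell_1|\to1$, $\bar a\to a$, and $\sum_gy_g^2=O(y^{-2})=o(\bar h)$.
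So we can fix one $y$ for which
\begin{equation}\label{eq:limits}
\begin{gathered}
  \bar h>h_0,\qquad \sum_{g\ne1}y_g^2<\bar h\,\bar\ell_1^{\,2},\qquad
  c_3<\Lambda'\bar\ell_1^{\,10(d-1)}<c_4,\\
  \bar a_j^{30\Delta}<\bar h\quad(1\le j\le k),\qquad 2|U(\bar a)|<1,\qquad 2|V(\bar a)-q|<1 .
\end{gathered}
\end{equation}
From now on, implied constants may depend on $y$.

\paragraph{(Choice of the times).}
Let $w$ run through the units of Lemma~\ref{lem:units}, and put $z=yw^2$.
Define
\[
  n^*=\frac{(2\pi z)^6}{\eps\,(2\pi w)^5},\qquad
  s=\Big(\frac{(2\pi w)^5}{\eps^2(2\pi z)^3}\Big)^{1/2},\qquad n=\lceil n^*\rceil .
\]
Then $n$ has the order of $w^7$ and $s$ has the order of $w^{-1/2}$.
So for large $w$ these are the integer and fractional parts of a time $t=n+s$.

By construction $\eps(n^*s^4)^{1/5}=2\pi w$ and $\eps(n^*s^2)^{1/3}=2\pi z$.
Replacing $n^*$ by $n$ gives
\[
  r_4=2\pi w+O(w^{-6}),\qquad r_2=2\pi z+O(w^{-5}).
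\]
For $g\ne1$, the conjugates $w_g$ and $z_g$ are $O(w^{-1/(d-1)})$.
Hence, for large $w$, we do have $\rnd{r_4}=w$ and $\rnd{r_2}=z$, and
\[
  \|\eta\|,\ \|\zeta\|=O\big(n^{-1/(7(d-1))}\big).
\]
By \eqref{eq:scales}, $h\to\bar h$.
So eventually $t$ is admissible and (T0) holds strictly.
By part~(2) of Theorem~\ref{th:monomials} all guards are positive, and so part~(1) applies too.

\paragraph{(Passing to the limit).}
As $w\to\infty$, we have $W\eta_g\to2\pi$ and $\lambda\zeta_g\to y_g$ for $g\ne1$.
By \eqref{eq:coordinates}, $\lambda\ell_m\to\bar\ell_m$.

Divide each of (T1)--(T7) by $\Theta_p$.
Multiply (T2) by $W$, and multiply each of (T3), (T5), (T6) and (T7) by $\lambda^j$, where $j$ is its degree in $\zeta$.
After this scaling every monomial is bounded; for (T1) and (T4) this follows from the computation behind \eqref{eq:meaning}.
So the errors from Theorem~\ref{th:monomials} tend to zero.

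In the limit, (T1) becomes $c_1<\Lambda<c_2$, (T2) becomes $0<2\pi$, and (T3)--(T7) become the strict inequalities \eqref{eq:limits}.
Hence all conditions hold strictly once $w$ is large.
\end{proof}

\subsection{The Main Result}

\begin{theorem}[Delay systems recognize all recursively enumerable sets]\label{th:main}
For every recursively enumerable $S\subseteq\NN$ there are rational matrices $A,D$ and rational vectors $x',x''$ with the following property.
For each $q\in\NN$, the trajectory $x$ of $(A,D,x'+qx'')$ satisfies:
\begin{enumerate}
\item if $q\in S$, then $x(t)>0$ for arbitrarily large $t$;
\item if $q\notin S$, then there is no $t\ge0$ with $x(t)\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The target conditions have the form $f_j(t)+q\,\tilde f_j(t)\ge0$, for finitely many outputs $f_j,\tilde f_j$ that do not depend on $q$.
Realize the two families by Lemma~\ref{lem:realization}, take the direct sum, and multiply the initial state of the second summand by $q$.
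We obtain a system with fixed matrices whose initial state is affine in $q$.
If $u$ is its trajectory, the target conditions read $Cu(t)\ge0$ for a fixed rational matrix $C$.
By Propositions~\ref{prop:sound} and~\ref{prop:complete}, claims (1) and (2) hold with $Cu$ in place of $x$.

It remains to make the target an orthant.
Append a coordinate $v$ with $\dot v=Mv$ and initial value $M'(q+1)$.
By \eqref{eq:growth}, we can choose the integers $M,M'$ so that $v(t)>\|u(t)\|$ for all $q$ and all $t\ge0$.
Let $A_1,D_1$ be the matrices of the enlarged system.
Put
\[
  x=\Pi(u,v):=(Cu,\ u+v\mathbf 1,\ v),
\]
where $\mathbf 1$ is the all-ones vector.
The rational linear map $\Pi$ is injective, so it has a rational left inverse $\Pi^-$.
Then $x$ is the trajectory of a delay system with matrices $\Pi A_1\Pi^-$ and $\Pi D_1\Pi^-$, and its initial state is affine in $q$.
All its components outside the block $Cu$ are always positive.
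\end{proof}

\begin{corollary}[Undecidability]\label{cor:undecidable}
There are rational matrices $A,D$ for which each of the following questions about $(A,D,x_0)$ is undecidable, given $x_0$:
whether it reaches the open positive orthant; whether it reaches the closed one; and whether it visits either of them at arbitrarily large times.
The first problem is complete for the recursively enumerable sets.
No computable function of $x_0$ bounds the time needed to reach the open orthant in the cases where it is reached.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to the halting set.
The first problem is recursively enumerable, because $x$ is computable and a visit to an open set includes a rational time.

Suppose that $\tau(q)\in\NN$ were a computable bound on the time needed from $x'+qx''$.
Then $\max_{0\le t\le\tau(q)}\min_jx_j(t)$ would be a real number computable from $q$.
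It would be positive for $q\in S$ and negative for $q\notin S$, so its sign would decide $S$.
\end{proof}

\subsection{Discussion}

Theorem~\ref{th:main} separates the open orthant from the complement of the closed one.
The hardness therefore does not come from trajectories that merely touch the boundary of the target.
It also does not come from irregular data: the initial function is constant, and the trajectory is continuous and piecewise analytic.

The dimension is fixed but very large, and we have not computed it.
Several constants were chosen by compactness or limit arguments.
This does not affect the reduction, since they are chosen once and only $q$ varies.

The neutral term enters through Lemma~\ref{lem:selfsimilar}.
The real zeros of $E$ correspond to infinitely many undamped modes, and the stationary frequency $\beta\xi$ moves to ever higher modes as $n$ grows.
A \emph{retarded} equation $\dot x(t)=A_0x(t)+A_1x(t-1)$ has only finitely many characteristic roots in any right half-plane \cite{HV93}, so the construction does not apply to it.

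\section{Related Work}\label{sec:related}

We first compare Theorem~\ref{th:main} with what is known about linear systems without delays.
We then turn to delay equations, and finally to the sources of the techniques.

\subsection{Comparison with Delay-Free Linear Systems}

Reaching a single point is decidable, in discrete time \cite{KL86} and in continuous time \cite{Hai08}.
For larger targets only partial results are known.
Bell, Delvenne, Jungers, and Blondel \cite{BDJB10} studied hyperplane targets in continuous time.
Chonev, Ouaknine, and Worrell proved the time-bounded version decidable under Schanuel's conjecture \cite{COW16a}.
They also showed that deciding the unbounded version, the recurrent version, or discrete polyhedron-hitting would require advances in Diophantine approximation \cite{COW15,COW16a,COW16b}.
Such results do not exclude an algorithm.
Whether a single trajectory stays inside a polytope is likewise not known to be decidable \cite{OSW17}.

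Undecidability has been proved for richer questions.
The closest result to ours is that of Ouaknine, Pouly, Sousa-Pinto, and Worrell \cite{OPSW19}, who reduce Hilbert's tenth problem to questions about products of matrix exponentials.
There each factor has its own freely chosen duration.
Fijalkow et al.\ \cite{FOP19} obtain undecidability for discrete-time systems whose inputs range over a finite union of affine subspaces.
Dantam and Pouly \cite{DP21} give hardness results for inputs in continuous time.
Karimov, Kelmendi, Ouaknine, and Worrell \cite{KKOW25} prove it undecidable whether some point of an algebraic initial set hits a hyperplane a given number of times.
For a single orbit, undecidability of positivity was recently reported for polynomial maps \cite{Pos26}.

Corollary~\ref{cor:undecidable} concerns one trajectory of an autonomous linear equation with rational coefficients, and a convex polyhedral target.
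We know of no earlier undecidability result under all these restrictions.
The price is the infinite-dimensional state that a delay brings.

\subsection{Other Work on Delay Equations}

Zou, Fr\"anzle, Zhan, and Mosaad \cite{ZFZM15} verify stability and safety for a class of delay equations using interval Taylor enclosures.
Feng et al.\ \cite{FCZ19} use exponentially decreasing estimates to reduce verification over an unbounded horizon to a bounded one.
By the last part of Corollary~\ref{cor:undecidable}, no effective reduction of this kind can cover all linear neutral equations.

The chains of characteristic roots of neutral equations are classical \cite{BC63}.
Partington and Bonnet \cite{PB04} study their effect on stability when they approach the imaginary axis.
Our pulses have such a chain exactly on the axis.

\subsection{Sources of the Techniques}

Richardson \cite{Ric68} used the sine function to impose integrality in undecidability proofs for real functions.
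Laczkovich \cite{Lac03} removed the constant $\pi$ from such results.
Both work with expressions that allow products and nested sines, which outputs do not provide.

The oscillation of Lemmas~\ref{lem:selfsimilar} and~\ref{lem:saddle} is an analogue of the Sommerfeld precursor, the rapid oscillation just behind a wave front in a dispersive medium \cite{Bri60}.
Recovering the small conjugates of an algebraic integer from traces, as in \eqref{eq:phase}, is standard in the theory of Pisot numbers.
Byszewski and Konieczny \cite{BK23} use related ideas to recognize powers of Pisot units by generalized polynomials.
Units with nearly equal conjugates appear in Peck's work on simultaneous approximation \cite{Pec61}.

\section{Conclusion}\label{sec:conclusion}

We have shown that polyhedral reachability is undecidable for linear time-invariant equations with rational coefficients and a single constant delay.
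This holds for one fixed neutral equation, with the positive orthant as the target.

The argument leaves several cases open: retarded equations, exponentially stable neutral equations, and targets that consist of a single half-space.
The Continuous Skolem Problem also remains open.
It would be useful to know the smallest dimension in which undecidability occurs.

\end{document}
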